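\documentclass[letterpaper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Vb}{\operatorname{\mathbf{Var}}}
\newcommand{\Cb}{\operatorname{\mathbf{Cov}}}
\newcommand{\W}{\mathbb W}
\newcommand{\C}{\mathcal C}
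\newcommand{\Q}{\mathcal Q}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\F}{\mathrm F}
\newcommand{\NTK}{K^{\mathrm{NTK}}}
\newcommand{\lin}{\mathrm{lin}}
\renewcommand{\d}{\mathrm d}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{\bfseries\scshape Eigenvalue distribution and smallest eigenvalue of the deep Neural Tangent Kernel in the quadratic scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the neural tangent kernel of a fully connected network of any fixed depth, when the widths are proportional to each other and the number of samples $n$ is proportional to the number of weights $N$. We show that its eigenvalue distribution converges to the image under the Marchenko--Pastur map of a measure that we describe through a linear Gaussian network. For Lipschitz activations such as ReLU, the i.i.d.\ data and weights need only a finite variance. When they have all moments, we also show that the smallest eigenvalue converges to the left edge of the limit. In particular, the kernel of a deep ReLU network has a spectral gap at zero if and only if $\lim n/N<1$. The first result extends a theorem of Benigni and Paquette, who treated one hidden layer, Gaussian weights and a pseudo-Lipschitz $\sigma'$.
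\end{abstract}

\section{Introduction}

Much of what can be proved about the early training of a neural network is read off the spectrum of one random matrix. To define it, fix a depth $L\geq1$, widths $d=d_0,d_1,\dots,d_L$, weights $W_\ell\in\R^{d_\ell\times d_{\ell-1}}$ and $a\in\R^{d_L}$, and an activation $\sigma$ acting entrywise. On an input $x\in\R^d$ the network computes
\begin{equation}\label{eq:forward}
h_0=x,\qquad z_\ell=\frac{W_\ell h_{\ell-1}}{\sqrt{d_{\ell-1}}},\qquad h_\ell=\sigma(z_\ell),\qquad f(x)=\frac{\langle a,h_L\rangle}{\sqrt{d_L}}.
\end{equation}
With $\phi=\sigma'$ and $\odot$ the entrywise product, backpropagation reads
\begin{equation}\label{eq:backward}
g_L=a,\qquad b_\ell=\phi(z_\ell)\odot g_\ell,\qquad g_{\ell-1}=\frac{W_\ell^\top b_\ell}{\sqrt{d_\ell}}\quad(\ell\geq2).
\end{equation}
The gradient of $f(x)$ with respect to $W_1,\dots,W_L$ is then
\begin{equation}\label{eq:y}
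y(x)=\bigoplus_{\ell=1}^L\frac{b_\ell\otimes h_{\ell-1}}{\sqrt{d_\ell d_{\ell-1}}}\in\R^N,\qquad N=\sum_{\ell=1}^Ld_\ell d_{\ell-1}.
\end{equation}
For samples $x_1,\dots,x_n$, the Neural Tangent Kernel \cite{JGH} is the $n\times n$ matrix
\[
\NTK_{ij}=K_{ij}+\frac1{d_L}\langle h_L(x_i),h_L(x_j)\rangle,\qquad K_{ij}=\langle y(x_i),y(x_j)\rangle .
\]
Under gradient flow for the square loss, the vector $e$ of residuals solves $\dot e=-\NTK e$. The eigenvalues of $\NTK$ are therefore the learning rates of the linearized model, and the smallest one decides whether arbitrary labels are fitted at a rate independent of the dimension.

When $n$ is proportional to the widths, the eigenvalue distribution is known at every depth \cite{FW}, see also \cite{AP}. The interpolation threshold $n\approx N$ lies instead in the \emph{quadratic scaling} $n\asymp d^2$. Benigni and Paquette \cite{BP} found the limiting distribution in this scaling for $L=1$. They assume Gaussian $W_1$, bounded $a$, strongly concentrated data, and a pseudo-Lipschitz $\sigma'$, which excludes ReLU. Related results concern Hadamard products of independent covariance matrices \cite{AB,BZ}, tensor powers \cite{Yas,CM}, and, for one hidden layer, the population Fisher matrix \cite{PW} and universality of risk minimization \cite{MS}. We know of no earlier limit law for $L\geq2$ in this scaling.

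The smallest eigenvalue has a literature of its own. Montanari and Zhong \cite{MZ} treat $L=1$ when $N$ exceeds $n$ by logarithmic factors. For deep ReLU networks, the lower bound of \cite{NMM} needs a layer of width at least of order $n$. Bombari, Amani and Mondelli \cite{BAM} reach $n\log^8n=o(d_{L-1}d_L)$ for deep networks with Lipschitz $\sigma'$. For proportional widths and i.i.d.\ entries, we remove the logarithms, allow ReLU, and find both the exact threshold and the limit of the smallest eigenvalue. The recent local laws \cite{FMPW,MM} do not apply here. They require quadratic forms to concentrate at the rate $N^{-1/2}$ of independent coordinates, whereas $\|y(x)\|^2$ in general fluctuates on the scale $N^{-1/4}$.

\section{Main model and results}

We write e.e.d.\ for empirical eigenvalue distribution. Convergence of measures is weak convergence, and all limits are taken as $d\to\infty$.

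\begin{ass}[Quadratic scaling]\label{a:scale}
The depth $L$ is fixed, each ratio $d_\ell/d$ has a limit in $(0,\infty)$, and $n/N\to\gamma\in(0,\infty)$.
\end{ass}

\begin{ass}[Activation]\label{a:act}
The function $\sigma$ is nonconstant and locally Lipschitz. The version $\phi$ of its derivative used in \eqref{eq:backward} is continuous almost everywhere, and $|\phi(t)|\leq C(1+|t|^{r-1})$ for some $r\geq1$.
\end{ass}

\begin{ass}[Data and weights]\label{a:law}
The entries of the $x_i$, of the $W_\ell$ and of $a$ are independent and centered, with three fixed laws, one for each of these families. The entries of the $x_i$ and of the $W_\ell$ have variance $1$, those of the $W_\ell$ have a finite moment of order $2r$, and $0<\E a_1^2<\infty$.
\end{ass}

For ReLU, $\tanh$ or GELU we can take $r=1$, so that only variances are needed. The smallest eigenvalue requires more.

\begin{ass}[Edge assumptions]\label{a:edge}
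The three laws have finite moments of all orders, and the total variation of $\phi$ on $[-R,R]$ grows at most polynomially in $R$.
\end{ass}

\begin{defn}
For a probability measure $\mu$ on $[0,\infty)$, the \emph{Marchenko--Pastur map} $\MP_\gamma(\mu)$ is the probability measure whose Stieltjes transform $m(z)$ is the unique solution in $\mathbb C_+$ of
\begin{equation}\label{eq:MP}
z=-\frac1m+\int\frac{t\,\d\mu(t)}{1+\gamma tm},\qquad z\in\mathbb C_+.
\end{equation}
\end{defn}

This is the limiting e.e.d.\ of $\frac1NG\Sigma G^\top$ when $G$ is an $n\times N$ standard Gaussian matrix and the e.e.d.\ of $\Sigma$ tends to $\mu$ \cite{SB}. It depends continuously on $\mu$.\footnote{The limit in \cite{BP} is written $\mu^\gamma_{\mathrm{MP}}\boxtimes\mu$, which has to be read in this Gram form. The variance of $\MP_\gamma(\mu)$ is $\gamma\int t^2\d\mu$, while that of the literal free convolution is $\Var(\mu)+\gamma(\int t\,\d\mu)^2$.}

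To describe the relevant $\mu$, we first model a single neuron. For $1\leq\ell\leq L$ let $\bar Z_\ell,\tilde Z_\ell,\bar G_\ell,\tilde G_\ell$ be independent centered variables. They are Gaussian, except that $\bar G_L$ has the law of $a_1$. Put
\[
S_\ell=(\bar Z_\ell,\bar G_\ell),\quad Z_\ell=\bar Z_\ell+\tilde Z_\ell,\quad G_\ell=\bar G_\ell+\tilde G_\ell,\quad H_\ell=\sigma(Z_\ell),\quad B_\ell=\phi(Z_\ell)G_\ell .
\]
The \emph{static part} $S_\ell$ stands for what does not vary with the input. The variances are determined by $\bar Z_1=0$, $\E\tilde Z_1^2=1$, $\tilde G_L=0$ and
\begin{equation}\label{eq:rec}
\begin{aligned}
\E\bar Z_{\ell+1}^2&=\E\big[\E[H_\ell|S_\ell]^2\big],&\qquad\E\tilde Z_{\ell+1}^2&=\E\Var(H_\ell|S_\ell),\\
\E\bar G_{\ell-1}^2&=\E\big[\E[B_\ell|S_\ell]^2\big],&\E\tilde G_{\ell-1}^2&=\E\Var(B_\ell|S_\ell).
\end{aligned}
\end{equation}
Since $\sigma$ is nonconstant, every $\E\tilde Z_\ell^2$ is positive. With $\alpha_\ell=\E[\phi(Z_\ell)|S_\ell]$ and $\alpha_\ell'=\E[\phi(Z_\ell)\tilde Z_\ell|S_\ell]/\E\tilde Z_\ell^2$, define two $2\times2$ matrices, both functions of $S_\ell$:
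\begin{equation}\label{eq:AXi}
A_\ell=\begin{pmatrix}\alpha_\ell&0\\ \alpha'_\ell\bar G_\ell&\alpha_\ell\end{pmatrix},\qquad
\Xi_\ell=\Cov\left(\binom{H_\ell}{B_\ell}-A_\ell\binom{Z_\ell}{G_\ell}\,\middle|\,S_\ell\right).
\end{equation}

\begin{defn}[Linear network]\label{d:lin}
Give each neuron $i$ of layer $\ell\geq1$ an independent copy of $S_\ell$, with associated matrices $A_{\ell,i},\Xi_{\ell,i}$. Let $\hat W_\ell$, $h_0^\lin\in\R^d$ and $\mathbf n_{\ell,i}\in\R^2$ have independent $\mathcal N(0,1)$ entries. Set $g^\lin_L=0$ and
\[
z^\lin_\ell=\frac{\hat W_\ell h^\lin_{\ell-1}}{\sqrt{d_{\ell-1}}},\qquad
g^\lin_{\ell-1}=\frac{\hat W_\ell^\top b^\lin_\ell}{\sqrt{d_\ell}},\qquad
\binom{h^\lin_{\ell,i}}{b^\lin_{\ell,i}}=A_{\ell,i}\binom{z^\lin_{\ell,i}}{g^\lin_{\ell,i}}+\Xi_{\ell,i}^{1/2}\mathbf n_{\ell,i}.
\]
Form $y^\lin$ as in \eqref{eq:y}, and let $\hat\Q$ be the covariance of $\sqrt N\,y^\lin$ given the $\hat W_\ell$ and the static parts.
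\end{defn}

We can now state the two main results.

\begin{thm}\label{t:bulk}
Under Assumptions \ref{a:scale}--\ref{a:law}, the e.e.d.\ of $\hat\Q$ converges in probability to a deterministic probability measure $\mu$, and the e.e.d.\ of $K$ and of $\NTK$ converge in probability to $\MP_\gamma(\mu)$.
\end{thm}

In particular, the laws of the data and of the $W_\ell$ do not affect the limit.

\begin{thm}\label{t:edge}
Under Assumptions \ref{a:scale}--\ref{a:edge}, both $\lambda_{\min}(K)$ and $\lambda_{\min}(\NTK)$ converge in probability to
\begin{equation}\label{eq:edge}
\lambda_*=\sup_{s>0}\left(\int\frac{t\,\d\mu(t)}{1+st}-\frac\gamma s\right),
\end{equation}
and $\lambda_*$ is the left endpoint of the support of $\MP_\gamma(\mu)$.
\end{thm}

\begin{cor}\label{c:threshold}
If $\sigma$ is not a polynomial of degree at most $2$ and $\P(a_1=0)=0$, then $\mu(\{0\})=0$, and $\lambda_*>0$ if and only if $\gamma<1$.
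\end{cor}

Thus the weights of all layers count in full towards the interpolation threshold. For $L=1$, $\hat\Q$ is the covariance tensor of \cite{BP}. Its limit is given there in terms of classical measures when $a_1^2=1$ or $\phi$ is affine, and in general through a resolvent in a tensor product of noncommutative probability spaces. The next formula covers all cases.

\begin{cor}\label{c:two}
Let $L=1$ and $d_1/d\to\gamma_2$. For $Z\sim\mathcal N(0,1)$ put $\alpha=\E[Z\phi(Z)]$ and $\beta^2=\Var\phi(Z)-\alpha^2$. Then $\mu$ is determined by
\[
\int\log(t+u)\,\d\mu(t)=\E\log(\beta^2a_1^2+u)+\frac1{2\gamma_2}\iint\log(1+t+t')\,\d\pi_u(t)\,\d\pi_u(t'),\qquad u>0,
\]
where $\pi_u$ is the image under $\MP_{1/\gamma_2}$ of the law of $\gamma_2\alpha^2a_1^2/(\beta^2a_1^2+u)$.
\end{cor}

For $L\geq2$ we do not have such a scalar formula. There $\mu$ is a weak limit of compactly supported measures whose moments are computed by \eqref{eq:mom} and free probability. Remark \ref{r:heavy} shows that Theorem \ref{t:edge} is false under the hypotheses of Theorem \ref{t:bulk} alone. We do not determine how many moments it needs.

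The proofs go as follows.

\paragraph{Step 1: Reduction to a covariance of size $O(d)$.} For a smoothed network, the vector $Y$ of all forward and backward signals satisfies a Poincar\'e inequality. This forces its fourth cumulant to be negligible, so the spectrum of $K$ depends only on the covariance of $Y$ (Section \ref{s:MP}).

\paragraph{Step 2: Decoupling the neurons.} We express this covariance through Jacobians, and make the Jacobian factors independent by Gaussian conditioning. The nonlinear residuals of distinct neurons turn out to be nearly uncorrelated, which produces the linear network (Section \ref{s:dec}). Non-Gaussian weights are handled in the appendix.

\paragraph{Step 3: Removing the smoothing.} The backward signals are linear in $a$, so they can be estimated by an induction that runs forward and needs few moments (Section \ref{s:main}).

\paragraph{Step 4: The edge.} We add the samples one at a time and keep a moving barrier below the eigenvalues they create. This works as soon as quadratic forms concentrate at some polynomial rate (Section \ref{s:edge}).

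\medskip
We use without further comment the rank and Hoffman--Wielandt inequalities for eigenvalues and singular values \cite[Appendix A]{BS}. The symbols $\Eb,\Pb,\Vb,\Cb$ refer to the data, conditionally on $W_1,\dots,W_L,a$. We realize an input as $x=\psi(\xi)$ entrywise, where the \emph{seed} $\xi$ is standard Gaussian in $\R^d$.

\section{The Marchenko--Pastur map for regular networks}\label{s:MP}

Let $C_b^\infty$ be the class of smooth functions that are bounded together with all their derivatives.

\begin{defn}
A \emph{regular network} is given by \eqref{eq:forward}--\eqref{eq:y} with the backward rule replaced by $b_\ell=\phi(z_\ell)\odot\chi(g_\ell)$. We require that $\psi,\sigma,\phi,\chi\in C^\infty_b$, that $\chi$ is odd with $\chi(a_1)=a_1$ almost surely, and that the entries of the $W_\ell$ are bounded or Gaussian. The independence, centering and normalization of Assumption \ref{a:law} are kept, but we do not require $\phi=\sigma'$.
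\end{defn}

For a regular network let $F(z,g)=(\sigma(z),\phi(z)\chi(g))$. In \eqref{eq:rec}, \eqref{eq:AXi} and Definition \ref{d:lin} we then take $(H_\ell,B_\ell)=F(Z_\ell,G_\ell)$ and $A_\ell=\E[\nabla F(Z_\ell,G_\ell)|S_\ell]$. The matrices $A_\ell$ and $\Xi_\ell$ are bounded.

In Sections \ref{s:MP} and \ref{s:dec} the network is regular. Put $\mathsf w=1+\max_\ell\|W_\ell\|/\sqrt d$. Its moments are bounded, and it is bounded by a constant with probability tending to one. We write $\lesssim$ for an inequality up to a constant times a power of $\mathsf w$, or of its analogue for the $\hat W_\ell$.

Let $Y$ list the pairs $Y_i=(h_{\ell,i},b_{\ell,i})$ over all neurons of layers $0,\dots,L$, with $b_0=0$, and let $\C=\Cb(Y)$. The entries of $Y$ are bounded, and $\xi\mapsto Y$ has Lipschitz constant $\lesssim1$. The Gaussian Poincar\'e inequality gives
\begin{equation}\label{eq:poinc}
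\Vb P(Y)\lesssim\Eb\|\nabla P(Y)\|^2\qquad\text{for smooth }P.
\end{equation}
Call the coordinate projections $p^h_\ell,p^b_\ell$ onto $h_\ell,b_\ell$ the \emph{layer projections}. Set $\theta_\ell^2=N/(d_\ell d_{\ell-1})$ and $\Pi=\sum_\ell\theta_\ell\,p^b_\ell\otimes p^h_{\ell-1}$, so that $\sqrt N\,y=\Pi(Y\otimes Y)$. With $\mathsf F$ the flip of the two tensor factors, define on the range of $\Pi$
\[
\Q[\C]=\Pi(\C\otimes\C)(1+\mathsf F)\Pi .
\]
By Wick's formula, $\hat\Q=\Q[\hat\C]$, where $\hat\C$ is the conditional covariance of $Y^\lin$.

We use the following result, stated for Gram matrices.

\begin{thm}[{\cite[Theorem 1.1]{BaiZhou}}]\label{t:BZ}
Let $y_1,\dots,y_n$ be i.i.d.\ in $\R^N$, with $n/N\to\gamma$. Suppose that $N\E[y_1y_1^\top]$ has bounded norm and that its e.e.d.\ tends to $\mu$. Suppose also that $\Var(y_1^\top My_1)\to0$ for every deterministic sequence of matrices $M$ of bounded norm. Then the e.e.d.\ of $(\langle y_i,y_j\rangle)_{i,j}$ converges almost surely to $\MP_\gamma(\mu)$.
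\end{thm}

\begin{prop}\label{p:wick}
We have $\Vb\|y\|^2\lesssim1/d$. If the e.e.d.\ of $\Q[\C]$ converges in probability to $\mu$, then so does that of $N\Eb[yy^\top]$, and the e.e.d.\ of $K$ converges in probability to $\MP_\gamma(\mu)$.
\end{prop}

\begin{proof}
Put $\tilde Y=Y-\Eb Y$ and $\sqrt N\,\tilde y=\Pi(\tilde Y\otimes\tilde Y-\Eb[\tilde Y\otimes\tilde Y])$. The vector $y-\tilde y$ lies in a subspace of dimension $O(d)$ that depends only on the weights. Replacing $y$ by $\tilde y$ therefore changes neither limiting e.e.d. As functions of $\xi$, both $y$ and $\tilde y$ have norm $\lesssim1$ and Lipschitz constant $\lesssim d^{-1/2}$. Hence $\Vb\|y\|^2\lesssim1/d$ and $\Vb(\tilde y^\top M\tilde y)\lesssim\|M\|^2/d$. By \eqref{eq:poinc} we have $\|\C\|\lesssim1$, and then
\begin{equation}\label{eq:quad}
\Vb(\tilde Y^\top M\tilde Y)\lesssim\Eb\|(M+M^\top)\tilde Y\|^2\lesssim\|M\|_\F^2.
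\end{equation}
Thus $\tilde\Sigma=N\Eb[\tilde y\tilde y^\top]$ has norm $\lesssim1$.

We have $\tilde\Sigma-\Q[\C]=\Pi\kappa\Pi$, where $\kappa$ is the fourth cumulant tensor of $Y$. We bound $\kappa$ by applying the Poincar\'e inequality twice, as in higher-order concentration \cite{AW}. For a symmetric $3$-tensor $T$ with slices $T_j$, let
\[
P_T=\sum_{j,k,l}T_{jkl}\big(\tilde Y_j\tilde Y_k\tilde Y_l-3\,\C_{kl}\tilde Y_j\big).
\]
Then $\partial_jP_T=3(\tilde Y^\top T_j\tilde Y-\Tr T_j\C)$ is centered, so \eqref{eq:poinc} and \eqref{eq:quad} give $\Vb P_T\lesssim\|T\|_\F^2$. For each index $i$,
\[
\sum_{j,k,l}\kappa_{ijkl}T_{jkl}=\Eb[\tilde Y_iP_T]\lesssim\|T\|_\F .
\]
Choosing $T_{jkl}=\kappa_{ijkl}$ and summing over $i$ gives $\|\kappa\|_\F^2\lesssim d=o(N)$. So $\tilde\Sigma$ and $\Q[\C]$ have the same limiting e.e.d. We conclude by Theorem \ref{t:BZ}, applied conditionally on the weights along almost surely convergent subsequences.
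\end{proof}

\begin{lem}\label{l:mom}
Let $\Lambda=\sum_\ell\theta_\ell^2(p^b_\ell\otimes p^h_{\ell-1}+p^h_{\ell-1}\otimes p^b_\ell)$. For any covariance matrix $\C$ and any $k\geq1$,
\begin{equation}\label{eq:mom}
\frac1N\Tr\Q[\C]^k=\frac1{2N}\Tr\big[\Lambda(\C\otimes\C)\big]^k+O(\|\C\|^k/d).
\end{equation}
The main term is a finite linear combination of products of two traces $\frac1d\Tr(p_1\C\cdots p_k\C)$, where the $p_j$ are layer projections, and its coefficients converge.
\end{lem}

\begin{proof}
The projection $\mathsf S=(1+\mathsf F)/2$ commutes with $\C\otimes\C$ and with $\Lambda$, and $2\mathsf S\Pi^2\mathsf S=\Lambda\mathsf S$. Hence $\Tr\Q[\C]^k=\Tr([\Lambda(\C\otimes\C)]^k\mathsf S)$. Now expand $\Lambda$. Since $\Tr((M\otimes M')\mathsf F)=\Tr(MM')$, the terms containing $\mathsf F$ are $O(d\|\C\|^k)$.
\end{proof}

\section{Decoupling the neurons}\label{s:dec}

\begin{prop}\label{p:words}
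For a regular network and any layer projections $p_1,\dots,p_k$, the traces $\frac1d\Tr(p_1\C\cdots p_k\C)$ and $\frac1d\Tr(p_1\hat\C\cdots p_k\hat\C)$ converge in probability to the same deterministic limit.
\end{prop}

We prove this here for Gaussian $W_\ell$. Appendix \ref{s:app} deduces the case of bounded entries.

Let $U$ list the pairs $U_i=(z_{\ell,i},g_{\ell,i})$, with $z_0=\xi$ and $g_0=0$. Then $Y_i=F(U_i)$, where $F$ is replaced by $(z,g)\mapsto(\psi(z),0)$ on layer $0$. Let $\W$ be the block matrix that sends $h_{\ell-1}$ to $z_\ell$ for $\ell\geq1$, and $b_\ell$ to $g_{\ell-1}$ for $\ell\geq2$, according to \eqref{eq:forward} and \eqref{eq:backward}. Let $D$ be block diagonal with $2\times2$ blocks $D_i=\nabla F(U_i)$, and let $E$ embed $\R^d$ as the coordinates $z_0$. The chain rule gives
\[
\nabla_\xi U=V\coloneqq(1-\W D)^{-1}E,\qquad\nabla_\xi Y=DV.
\]
The matrix $\W D$ is nilpotent of bounded order, so this inverse and the similar ones below are polynomials.

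For $\xi_t=t\xi+\sqrt{1-t^2}\,\xi'$, with $\xi'$ an independent seed, recall the Gaussian covariance identity
\begin{equation}\label{eq:cov}
\Cb(P(\xi))=\int_0^1\Eb\big[\nabla P(\xi)\nabla P(\xi_t)^\top\big]\,\d t .
\end{equation}
The linear network has covariance
\begin{equation}\label{eq:Chat}
\hat\C=(1-\hat A\hat\W)^{-1}\hat\Xi\,(1-\hat A\hat\W)^{-\top},
\end{equation}
where $\hat A,\hat\Xi$ are block diagonal, with blocks $A_{\ell,i},\Xi_{\ell,i}$ for $\ell\geq1$ and $0,\diag(1,0)$ on layer $0$. So $\hat\C$ is a polynomial in independent Gaussian matrices and bounded diagonal matrices with i.i.d.\ entries in each layer. By asymptotic freeness \cite{Voi,BG}, its traces in Proposition \ref{p:words} converge in probability to constants. It remains to compare $\C$ with $\hat\C$.

The next lemma is an instance of the Gaussian conditioning method \cite{Bol,BM}. Its use for backpropagation and for freeness of Jacobians is due to Yang \cite{Y1,Y3}.

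\begin{lem}\label{l:couple}
Let $\xi^1,\dots,\xi^k$ be seeds, independent of the weights, whose rows $(\xi^1_i,\dots,\xi^k_i)$ are i.i.d.\ with a fixed Gaussian law. Suppose that they are divided into mutually independent groups. On an enlarged probability space there are standard Gaussian matrices $\hat W_\ell$, static parts $S_i$, and vectors $\hat U^m$ equal to $U^m=U(\xi^m)$ on layer $0$, such that:
\begin{enumerate}
\item $\|\W-\hat\W\|_\F^2+\sum_m\|U^m-\hat U^m\|^2=o_\P(d)$;
\item the matrices $\hat W_\ell$ and the families $(S_i,\hat U^1_i,\dots,\hat U_i^k)$, one for each neuron, are all independent;
\item if $i$ is in layer $\ell\geq1$, then $(S_i,\hat U^m_i)$ has the law of $(S_\ell,(Z_\ell,G_\ell))$, and different groups are independent given $S_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf H_\ell,\mathbf Z_\ell,\mathbf B_\ell,\mathbf G_\ell$ be the $d_\ell\times k$ matrices of signals for the $k$ inputs.

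\emph{Forward pass.} Write $\mathbf H_{\ell-1}=O_\ell(\mathbf H_{\ell-1}^\top\mathbf H_{\ell-1})^{1/2}$, where $O_\ell$ has $k$ orthonormal columns. Put $\Gamma_\ell=W_\ell O_\ell$. Let $W'_\ell$ be obtained from $W_\ell$ by resampling its restriction to the range of $O_\ell$. Then $\Gamma_\ell$ and $W'_\ell$ are independent standard Gaussian matrices, independent of the seeds, of $a$ and of the lower layers. Moreover
\[
\mathbf Z_\ell=\Gamma_\ell\big(\mathbf H_{\ell-1}^\top\mathbf H_{\ell-1}/d_{\ell-1}\big)^{1/2},\qquad W_\ell=W'_\ell(1-O_\ell O_\ell^\top)+\Gamma_\ell O_\ell^\top .
\]
By induction and the law of large numbers, $\mathbf H_{\ell-1}^\top\mathbf H_{\ell-1}/d_{\ell-1}$ converges in probability to a deterministic matrix $\mathsf q_\ell$, and $\hat{\mathbf Z}_\ell=\Gamma_\ell\mathsf q_\ell^{1/2}$ satisfies $\|\mathbf Z_\ell-\hat{\mathbf Z}_\ell\|_\F^2=o_\P(d)$.

\emph{Backward pass.} The matrix $\mathbf B_\ell$ depends only on the seeds, on $a$, on the $\Gamma$'s and on the $W'_m$ with $m>\ell$. Write $\mathbf B_\ell=O'_\ell(\mathbf B_\ell^\top\mathbf B_\ell)^{1/2}$ in the same way. Put $\Gamma'_\ell=W_\ell'^\top O'_\ell$, and obtain $\hat W_\ell$ from $W'_\ell$ by resampling $O_\ell'^\top W'_\ell$. The seeds, $a$, and the standard Gaussian matrices $\Gamma_\ell,\Gamma'_\ell,\hat W_\ell$ are then all independent. The difference $W_\ell-\hat W_\ell$ has rank at most $2k$, so $\|\W-\hat\W\|_\F\lesssim1$. Also
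\[
\mathbf G_{\ell-1}=(1-O_\ell O_\ell^\top)\Gamma'_\ell\big(\mathbf B_\ell^\top\mathbf B_\ell/d_\ell\big)^{1/2}+O_\ell\Gamma_\ell^\top\mathbf B_\ell/\sqrt{d_\ell}.
\]
Start from $\hat{\mathbf G}_L=\mathbf G_L$. Suppose that $\|\mathbf G_\ell-\hat{\mathbf G}_\ell\|_\F^2=o_\P(d)$, where $\hat{\mathbf G}_\ell$ has i.i.d.\ rows, is independent of $\Gamma_\ell$, and satisfies $\E\chi(\hat{\mathbf G}_\ell)=0$. Then $\mathbf B_\ell$ is within $o_\P(\sqrt d)$ of $\phi(\hat{\mathbf Z}_\ell)\odot\chi(\hat{\mathbf G}_\ell)$. The law of large numbers gives $\Gamma_\ell^\top\mathbf B_\ell/d_\ell\to0$ and $\mathbf B_\ell^\top\mathbf B_\ell/d_\ell\to\mathsf r_\ell$, a deterministic matrix. Since $\|O_\ell^\top\Gamma'_\ell\|_\F=O_\P(1)$ and $\chi$ is odd, the induction continues with $\hat{\mathbf G}_{\ell-1}=\Gamma'_\ell\mathsf r_\ell^{1/2}$. Taking $\hat U^m$ from the $m$-th columns of $\hat{\mathbf Z}_\ell,\hat{\mathbf G}_\ell$ proves (1).

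\emph{Static parts.} The matrix $\mathsf q_1$ is block diagonal along the groups, with unit diagonal. Suppose that the $\hat{\mathbf Z}$ part of (3) holds in layer $\ell$. Then $\mathsf q_{\ell+1}$ is $\E[\E[H_\ell|S_\ell]^2]\,\mathbf 1\mathbf 1^\top$ plus a positive semidefinite matrix that is block diagonal along the groups and has diagonal $\E\Var(H_\ell|S_\ell)$. A Gaussian row with this covariance can be split into a common static part and parts that are independent between groups, with the variances \eqref{eq:rec}. The same argument applies to $\mathsf r_\ell$, going backward from $\bar G_L=a_i$. Splitting all rows independently gives (2) and (3).
\end{proof}

Let $D^+$ be $D$ with the blocks of layer $0$ set to zero. Define $A=\Eb D^+$ and the residual $\zeta=(1-A\W)\tilde Y$. Then
\begin{equation}\label{eq:Czeta}
\C=(1-A\W)^{-1}\Cb(\zeta)(1-A\W)^{-\top},\qquad\nabla_\xi\zeta=(D-A)V.
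\end{equation}
We write $\off M$ for the matrix $M$ with its diagonal $2\times2$ blocks removed.

\begin{lem}\label{l:off}
We have $\E\|\off\Cb(\zeta)\|_\F^2=o(d)$.
\end{lem}

\begin{proof}
Fix $t\in[0,1]$ and let a prime denote evaluation at $\xi_t$. With two more independent seeds $\xi^2,\xi^3$, set
\[
X=\big(D-D^+(\xi^2)\big)\,VV'^\top\big(D'-D^+(\xi^3)\big)^\top .
\]
By \eqref{eq:cov}, $\Cb(\zeta)=\int_0^1\Eb X\,\d t$. Since $\|X\|\lesssim1$, it is enough to prove $\E\|\off\Eb X\|_\F^2=o(d)$ for each $t$. This expectation equals $\E\langle\off X^{(1)},\off X^{(2)}\rangle$, where the two copies use independent seeds.

Apply Lemma \ref{l:couple} to these eight seeds. Replacing $\W$ and $U$ by $\hat\W$ and $\hat U$ changes $X$ by $o_\P(\sqrt d)$ in Frobenius norm, so it changes the expectation by $o(d)$. After this replacement the two copies are independent given $\mathcal S$, the $\sigma$-field of the $\hat W_\ell$ and the $S_i$. We drop the hats. It now suffices to show that, in the decoupled model,
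\begin{equation}\label{eq:goal}
\E\big\|\E[X_{ij}|\mathcal S]\big\|^2\leq Cd^{-2}\qquad\text{for all neurons }i\neq j.
\end{equation}

Let $J=\{i,j\}$, and let $D^\circ$ be $D$ with the blocks in $J$ set to zero. Put $V^\circ=(1-\W D^\circ)^{-1}E$, and let $T$ be the $J\times J$ submatrix of $(1-\W D^\circ)^{-1}\W$. Neither depends on the neurons in $J$. The rows indexed by $J$ satisfy $V_J=V^\circ_J+TD_JV_J$, and hence
\begin{equation}\label{eq:exp}
V_JV_J'^\top=M+TD_JM+MD_J'^\top T'^\top+R,\qquad M=V^\circ_JV_J'^{\circ\top},\qquad\|R\|\lesssim\|T\|^2+\|T'\|^2 .
\end{equation}
The block $X_{ij}$ is the $(i,j)$ block of \eqref{eq:exp}, multiplied on the left by a factor depending only on neuron $i$ and on the right by one depending only on neuron $j$. Outside layer $0$, these factors are centered given $\mathcal S$.

The first three terms of \eqref{eq:exp} contribute nothing to $\E[X_{ij}|\mathcal S]$. Indeed, they expand into products each of which involves at most one of the two neurons. If $i$ and $j$ are both outside layer $0$, the centered factor of the other neuron kills the product. If $i$ is in layer $0$ and $j$ is not, the products that survive are $T_{ij}D_jM_{jj}$ and $M_{ij}D_j'^\top T_{jj}'^\top$. Both vanish: $T_{ij}=0$ because the rows of $\W$ in layer $0$ are zero, and $M_{ij}=0$ because $\xi_i$ reaches other neurons only through $D_i$. The case with $i$ and $j$ exchanged is symmetric, and $X_{ij}=0$ if both are in layer $0$.

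It remains to show that the entries of $T$, and likewise of $T'$, are $O(d^{-1/2})$ in every $L^p$. Each entry is a finite sum of entries of products of two kinds.

The first kind is a \emph{chain}, which goes only forward or only backward through the layers. It is a product of distinct normalized Gaussian matrices, at least one, and of bounded diagonal matrices independent of them. Given all but one of the Gaussian factors, an entry is a centered Gaussian with variance $\lesssim1/d$.

The second kind goes forward to some layer $m$ and then turns back. It has the form $P^\top\diag(\delta)P'$, where $P$ and $P'$ are chains that involve only neurons below layer $m$, and $\delta_u$ is $\phi'(z_{m,u})\chi(g_{m,u})$ or $0$. In the decoupled model the $\delta_u$ are independent, bounded, centered, and independent of $P,P'$. So an entry $\sum_uP_{uk}\delta_uP'_{ul}$ has $L^p$ norm at most $C(\sum_u\|P_{uk}P'_{ul}\|_{L^p}^2)^{1/2}\leq Cd^{-1/2}$.

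Thus $\E\|R\|^2\leq Cd^{-2}$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:words} for Gaussian weights]
Let $\Xi$ be the block diagonal part of $\Cb(\zeta)$. Its blocks are $\Xi_i=\Cb(Y_i-A_iU_i)$, and they equal $\diag(1,0)$ on layer $0$. Apply Lemma \ref{l:couple} to $k$ independent seeds.

Outside layer $0$, the average $\frac1k\sum_m\nabla F(U_i^m)$ is within $O(k^{-1/2})$ of $A_i$ in $L^2$. Likewise the sample covariance of the $(F(U_i^m),U^m_i)$ is within $O(k^{-1/2})$ of $\Cb(Y_i,U_i)$, because Lipschitz functions of $\xi$ have centered fourth moments $\lesssim1$. By part (3) of the lemma, the same statistics of the $\hat U_i^m$ approximate the corresponding conditional moments given $S_i$. By part (1), the two sets of statistics differ by $o_\P(1)$ on average over $i$. Since all blocks of $A,\hat A,\Xi,\hat\Xi$ are $\lesssim1$, it follows that
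\[
\lim_{k\to\infty}\limsup_{d\to\infty}\frac1d\,\E\big[\|A-\hat A\|_\F^2+\|\Xi-\hat\Xi\|_\F^2\big]=0.
\]
By \eqref{eq:Chat}, \eqref{eq:Czeta} and Lemma \ref{l:off}, the same holds for $\frac1d\E\|\C-\hat\C\|_\F^2$. Both matrices have norm $\lesssim1$ and their laws do not depend on $k$, so the proposition follows.
\end{proof}

Lemma \ref{l:mom} and Proposition \ref{p:words} show that the e.e.d.\ of $\Q[\C]$ and of $\hat\Q$ converge in probability to the same compactly supported measure. By Proposition \ref{p:wick}, Theorem \ref{t:bulk} holds for regular networks.

\section{Analysis of the limit and proof of the bulk law}\label{s:main}

We return to the network of Assumptions \ref{a:scale}--\ref{a:law}.

\begin{lem}\label{l:approx}
The norm $\|y(x)\|$ is tight, and there are regular networks, indexed by $k$ and coupled with the given one, such that:
\begin{enumerate}
\item $\lim_{k\to\infty}\limsup_{d\to\infty}\P(\|y(x)-y^k(x)\|>\epsilon)=0$ for every $\epsilon>0$;
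\item $(A^k_\ell,\Xi^k_\ell)\to(A_\ell,\Xi_\ell)$ in probability as $k\to\infty$, under a suitable coupling.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\psi_k\in C_b^\infty$, centered and of variance $1$, converging to $\psi$ in Gaussian $L^2$. Truncate, center and normalize the entries $w$ of the $W_\ell$ so that $w^k\to w$ in $L^{2r}$. Truncate and center the $a_i$ so that $a_i^k\to a_i$ in $L^2$. Obtain $\sigma_k,\phi_k$ by clipping the argument to $[-k,k]$ and mollifying at scale $1/k$. Then $|\sigma_k(t)|\leq C(1+|t|^r)$ and $|\phi_k(t)|\leq C(1+|t|^{r-1})$. If $t_k\to t$, then $\sigma_k(t_k)\to\sigma(t)$, and $\phi_k(t_k)\to\phi(t)$ whenever $\phi$ is continuous at $t$.

We first prove (1) without the cutoff $\chi$. It suffices to do so along an arbitrary sequence $k=k(d)\to\infty$. For vectors $u_j$ in a Hilbert space, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:MZ}
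\Big\|\sum_jw_ju_j\Big\|_{L^{2r}}\leq C\|w\|_{L^{2r}}\Big(\sum_j\|u_j\|^2\Big)^{1/2}.
\end{equation}
Split $w$ into a bounded part and a part that is small in $L^{2r}$. Then \eqref{eq:MZ} shows that the variables $\|\sum_jw_ju_j\|^{2r}$ and $\|\sum_jw^k_ju_j\|^{2r}$ are uniformly integrable over all $k$ and all families with $\sum_j\|u_j\|^2$ bounded.

\emph{Forward signals.} We claim that, in probability,
\[
\|h_\ell\|^2/d_\ell\to\E Z_{\ell+1}^2,\qquad\|h_\ell\|_\infty/\sqrt d\to0,\qquad\|h_\ell-h^k_\ell\|^2/d\to0,
\]
where $\E Z_{L+1}^2$ means $\E H_L^2$. This is clear for $\ell=0$. Given the layers below $\ell$, the pairs $(z_{\ell,i},z^k_{\ell,i})$ are i.i.d. By Lindeberg's theorem $z_{\ell,i}$ converges in law to the nondegenerate Gaussian $Z_\ell$, and by \eqref{eq:MZ} we have $z_{\ell,i}-z^k_{\ell,i}\to0$. Hence $\sigma(z_{\ell,i})-\sigma_k(z^k_{\ell,i})$ and $\phi(z_{\ell,i})-\phi_k(z^k_{\ell,i})$ tend to $0$ in probability, and then in $L^2$ by uniform integrability. The first two claims follow from the uniform integrability of $\sigma(z_{\ell,i})^2$ and the weak law of large numbers.

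\emph{Backward signals.} We have $b_\ell=J_L^\top a$, where $J_\ell=\diag\phi(z_\ell)$ and $J_m=\diag\phi(z_m)\,W_mJ_{m-1}/\sqrt{d_m}$ for $m>\ell$. We claim that $\|J_m\|_\F^2/d$ is tight and that $\|J_m-J_m^k\|_\F^2/d\to0$ in probability. The case $m=\ell$ was just shown. Given the layers below $m$, row $i$ of $J_m$ is $\phi(z_{m,i})v_i$, where $v_i$ is a sum as in \eqref{eq:MZ} whose vectors are the rows of $J_{m-1}/\sqrt{d_m}$. By induction $v_i$ is bounded in $L^{2r}$ and $v_i-v_i^k\to0$. Moreover
\[
\|\phi(z_{m,i})v_i\|^2\leq C\big(1+|z_{m,i}|^{2r}+\|v_i\|^{2r}\big)
\]
is uniformly integrable, as is its analogue with index $k$. So the difference of the two rows tends to $0$ in $L^2$, which proves the claim. The entries of $a$ are centered and independent of $J_L$. Averaging over them shows that $\|b_\ell\|^2/d$ is tight and that $\|b_\ell-b^k_\ell\|^2/d\to0$. By \eqref{eq:y}, $\|y\|$ is tight and $\|y-y^k\|\to0$.

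\emph{The cutoff.} Now fix $k$. Each $g^k_{\ell,i}$ is a linear form in $a^k$, with a coefficient vector of norm $\lesssim1$ that is independent of $a^k$. So $\E(g^k_{\ell,i})^4\leq C_k$. Let $\chi_k\in C_b^\infty$ be odd and $1$-Lipschitz, and equal to the identity on an interval $[-R_k,R_k]$ containing the range of $a_1^k$. Then $\E\|g^k_\ell-\chi_k(g^k_\ell)\|^2\leq C_kd/R_k^2$. By backward induction, inserting $\chi_k$ changes $y^k$ by at most $C_k'/R_k$ in $L^1$, uniformly in $d$. Taking $R_k\geq k\max(C'_k,1)$ proves (1).

For (2), realize the Gaussian variables of \eqref{eq:rec} as multiples of fixed standard ones, and couple $a_1^k$ with $a_1$ as above. By induction, first forward and then backward, the variances converge and $(H^k_\ell,B^k_\ell)\to(H_\ell,B_\ell)$ in $L^2$. By Gaussian integration by parts, the first column of $A^k_\ell$ is $\E[(H_\ell^k,B_\ell^k)^\top\tilde Z^k_\ell|S^k_\ell]/\E(\tilde Z^k_\ell)^2$, which converges to the first column of $A_\ell$. The remaining entry $\E[\phi_k(Z^k_\ell)\chi_k'(G^k_\ell)|S^k_\ell]$ tends to $\alpha_\ell$. The convergence of $\Xi^k_\ell$ follows.
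\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bulk}]
Let $\mu^k$ be the limit for the $k$-th regular network, and build $\hat\Q^k$ and $\hat\Q$ from the same $\hat W_\ell$ and coupled static parts. Fix $\epsilon>0$. There is $R$ such that, for every $\epsilon'>0$ and all large $k$, the following holds with probability tending to one. Outside a fraction $\epsilon$ of the neurons, the blocks of $\hat A,\hat\Xi$ are bounded by $R$ and lie within $\epsilon'$ of those of $\hat A^k,\hat\Xi^k$.

Set the exceptional blocks to zero. By \eqref{eq:Chat}, this changes $\hat\C$ and $\hat\C^k$ by rank $O(\epsilon d)$, hence $\hat\Q$ and $\hat\Q^k$ by rank $O(\epsilon N)$. The modified tensors differ by at most $C_R\epsilon'$ in norm. So $(\mu^k)$ is Cauchy in the L\'evy metric, and the e.e.d.\ of $\hat\Q$ converges in probability to its limit $\mu$.

Next, Lemma \ref{l:approx}(1) and Markov's inequality show that for large $k$ and $d$, with probability at least $1-\epsilon$, all but $\epsilon n$ samples satisfy $\|y(x_i)-y^k(x_i)\|\leq\epsilon$. The $n\times N$ matrices with rows $y(x_i)$ and $y^k(x_i)$ then differ by a matrix of rank at most $\epsilon n$ plus a matrix of squared Frobenius norm at most $\epsilon^2n$. Their singular value distributions are therefore close. Since $\MP_\gamma(\mu^k)\to\MP_\gamma(\mu)$, the result for $K$ follows. Finally $\NTK-K$ has rank at most $d_L=o(n)$.
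\end{proof}

\begin{proof}[Proof of Corollary \ref{c:threshold}]
By \eqref{eq:edge}, $\lambda_*>0$ exactly when $\int\frac{st}{1+st}\d\mu>\gamma$ for some $s$, that is, when $\gamma<1-\mu(\{0\})$. So we only need to show that $\mu(\{0\})=0$.

Neither $\sigma$ nor $\phi$ is almost everywhere affine. By \eqref{eq:rec} and backward induction, $\E\tilde G_\ell^2>0$ for $\ell<L$. For such $\ell$, the first residual in \eqref{eq:AXi} is a nonconstant function of $Z_\ell$ given $S_\ell$. The second is a function of $(S_\ell,Z_\ell)$ plus the nonzero term $\tilde G_\ell(\phi(Z_\ell)-\alpha_\ell)$, which is orthogonal to all such functions. Thus $\Xi_\ell$ is almost surely invertible. In layer $L$, the entry $(\Xi_L)_{22}$ is almost surely positive, because $a_1\neq0$ and $\phi$ is not affine.

Delete the coordinates $h_L$ and $b_0$, which enter neither $y^\lin$ nor any other signal. Formula \eqref{eq:Chat} still holds, and all blocks of $\hat\Xi$ are now invertible. Given $\epsilon>0$, outside a fraction $\epsilon$ of the neurons the blocks of $\hat A$ and $\hat\Xi^{-1}$ are bounded by a constant. For $u=(1-\hat A\hat\W)^\top v$ with $v$ vanishing on the exceptional neurons, we get $u^\top\hat\C u=v^\top\hat\Xi v\geq c_\epsilon\|u\|^2$, with probability tending to one. Hence $\hat\C\succeq c_\epsilon P$ for a projection $P$ of corank $O(\epsilon d)$.

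For $v\in\R^N$, the value $v^\top\hat\Q v$ is the variance of $(Y^\lin)^\top MY^\lin$, where $M$ is symmetric, linear in $v$, and $\|M\|_\F\geq c\|v\|$. This variance is $2\Tr(M\hat\C M\hat\C)\geq2c_\epsilon^2\|PMP\|_\F^2$. We have $PMP=M$ on a subspace of codimension $O(\epsilon N)$, so $\mu(\{0\})=O(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:two}]
Let $\mathsf D=\diag(a)$ and $M=\alpha\mathsf D\hat W_1/\sqrt d$. Then $b_1^\lin=Mh_0^\lin+\beta\mathsf D\mathbf n$, with $\mathbf n$ an independent standard Gaussian vector. On $d_1\times d$ matrices this gives $\hat\Q=\beta^2\mathsf D^2+2\Psi\Psi^*$, where $\Psi$ maps a symmetric $d\times d$ matrix $S$ to $MS$.

Put $T=M^\top(\beta^2\mathsf D^2+u)^{-1}M$, with eigenvalues $t_1,\dots,t_d$. The operator $2\Psi^*(\beta^2\mathsf D^2+u)^{-1}\Psi$ is $S\mapsto TS+ST$. Sylvester's determinant identity therefore gives
\[
\det(\hat\Q+u)=\det(\beta^2\mathsf D^2+u)^d\prod_{i\leq j}(1+t_i+t_j).
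\]
The e.e.d.\ of $T$ converges to $\pi_u$ by \cite{SB}. Take logarithms and divide by $N=dd_1$. We may pass to the limit because $\frac1N\Tr\hat\Q$ and $\frac1d\Tr T$ are tight. Differentiating in $u$ gives the Stieltjes transform of $\mu$ on the negative axis, which determines $\mu$.
\end{proof}

\section{The smallest eigenvalue}\label{s:edge}

\subsection{A barrier argument}

The next proposition does not involve neural networks. Its proof uses the barrier method of \cite{BSS,SV}, with extra shifts modeled on the regularity shifts of Chafa\"i and Tikhomirov \cite{CT}. The lower edge theorem of \cite{CT} concerns isotropic vectors with $n>N$. Here the covariance is arbitrary and $n<N$, so the barrier has to move inside a gap of the spectrum.

\begin{prop}\label{p:barrier}
Let $y_1,\dots,y_n$ be i.i.d.\ in $\R^N$, with $n/N\to\gamma$, and suppose that the e.e.d.\ of $\Sigma=N\E[y_1y_1^\top]$ tends to a probability measure $\mu$. Suppose that for some $c>0$, all large $N$, and all symmetric $M$ with $\|M\|\leq1$,
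\begin{equation}\label{eq:weak}
\P\big(|y_1^\top My_1-\E y_1^\top My_1|>N^{-c}\big)\leq N^{-2}.
\end{equation}
Then for every $\lambda<\lambda_*$, with $\lambda_*$ as in \eqref{eq:edge}, we have $\lambda_{\min}((\langle y_i,y_j\rangle)_{i,j})>\lambda$ with probability tending to one.
\end{prop}

\begin{proof}
We may assume $\lambda>0$. Choose $s$ with $\int\frac t{1+st}\d\mu>\lambda+\gamma/s$, and set $\tau_0=\lambda s$. Let $\Sigma_\eta$ be the restriction of $\Sigma$ to its spectral subspace for $[\eta,1/\eta]$. We can choose $\eta,\epsilon>0$ and $\kappa>\gamma/\tau_0$ so that, for large $N$,
\begin{equation}\label{eq:start}
\frac1{\lambda N}\Tr\frac{\Sigma_\eta}{1+s\Sigma_\eta}\geq1+\kappa+2\epsilon .
\end{equation}
Let $v_i$ be $\Sigma_\eta^{-1/2}$ applied to the projection of $y_i$ on this subspace, so that $\E v_iv_i^\top=I/N$. Put
\[
M_k=-\lambda\Sigma_\eta^{-1}+\sum_{i\leq k}v_iv_i^\top,\qquad G_k(\tau)=(M_k-\tau)^{-1}.
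\]
It suffices to show that $M_n$ has $n$ positive eigenvalues. Indeed, Sylvester's law of inertia then shows that the Gram matrix of the projected vectors exceeds $\lambda$, and projecting only decreases a Gram matrix.

Call $\tau\geq0$ \emph{admissible} at time $k$ if $M_k$ has $k$ eigenvalues larger than $\tau$. The other eigenvalues are at most $-\lambda\eta$ by interlacing. So at an admissible point, $G_k(\tau)\succeq-C_0$ with $C_0=1/(\lambda\eta)$. Fix an odd integer $q>\max(4/c,2)$ and define
\[
g_k(\tau)=\frac1N\Tr G_k(\tau)\geq-C_0,\qquad\Phi_k(\tau)=\Tr G_k(\tau)^q+NC_0^q\geq0 .
\]
Both are increasing in $\tau$ on the admissible interval, and $\|G_k(\tau)\|^q\leq\max(C_0^q,\Phi_k(\tau))$. Let $\delta=1/(\kappa N)$, and fix $T\geq C_0^2$ with $C_0/T<\tau_0-\gamma/\kappa$. We construct admissible points $\tau_k$ satisfying
\begin{equation}\label{eq:inv}
g_k(\tau_k)\leq-1-\kappa-2\epsilon,\qquad\Tr G_k(\tau_k)^2\leq TN.
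\end{equation}
For $k=0$ this holds by \eqref{eq:start}. Given $\tau_k$, we stop if $\Phi_k(\tau_k)>N^2$. Otherwise we proceed in three moves.

\emph{Lowering the barrier.} Let $\tau=\tau_k-\delta$ and $G=G_k(\tau)$. Since $\delta\|G_k(\tau_k)\|\leq\delta N^{2/q}\to0$, each eigenvalue of the resolvent changes by a factor $1+o(1)$ along the way. Therefore
\begin{equation}\label{eq:gain}
\Tr G_k(\tau_k)^j-\Tr G^j=(1+o(1))\frac j{\kappa N}\Tr G^{j+1},\qquad j\in\{1,q\}.
\end{equation}

\emph{Adding a sample.} Let $v=v_{k+1}$ and $m_j=v^\top|G|^jv$. As $\|G\|^2\leq2N^{4/q}=o(N^c)$, hypothesis \eqref{eq:weak} gives, with conditional probability at least $1-2N^{-2}$,
\[
v^\top Gv=\tfrac1N\Tr G+o(1),\qquad m_2=\tfrac1N\Tr G^2+o(1).
\]
If this fails we stop. Otherwise $\Delta\coloneqq-1-v^\top Gv\geq\kappa+\epsilon$ and $m_2\leq T+1$. Since $\det(M_{k+1}-\tau)=-\Delta\det(M_k-\tau)$, exactly one more eigenvalue now lies above $\tau$. So $\tau$ is admissible at time $k+1$, and
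\[
G_{k+1}(\tau)=G+\Delta^{-1}Gvv^\top G .
\]
The trace increases by $m_2/\Delta$. We have $\frac1N\Tr G^2\geq g_k(\tau)^2\geq1$ and $\Delta\geq\kappa+\epsilon$, so this increase is smaller than the decrease \eqref{eq:gain}. Hence $g_{k+1}(\tau)\leq g_k(\tau_k)$.

Now expand $\Tr G_{k+1}(\tau)^q-\Tr G^q$ in powers of the rank-one term. The linear term is $qm_{q+1}/\Delta$. A term of order $p\geq2$ is bounded by $\kappa^{-p}\prod_{i=1}^pm_{j_i+2}$, with $j_i\geq0$ and $\sum_ij_i=q-p$. By H\"older's inequality, $m_{j+2}\leq m_2^{1-j/(q-1)}m_{q+1}^{j/(q-1)}$. So this term is at most $C\,m_{q+1}^{(q-p)/(q-1)}$, and the exponent is less than $1$. Young's inequality then gives a constant $C_1$, independent of $N$ and $k$, such that
\begin{equation}\label{eq:loss}
\Phi_{k+1}(\tau)\leq\Phi_k(\tau)+\frac q{\kappa+\epsilon/2}\,m_{q+1}+C_1 .
\end{equation}

\emph{The extra shift.} Lower $\tau$ continuously, if necessary, until $\Tr G_{k+1}(\tau)^2\leq TN$, and call the result $\tau_{k+1}$. Along this shift $\partial_\tau g_{k+1}=\frac1N\Tr G_{k+1}^2>T$, so a shift of length $e$ decreases $g$ by at least $Te$. The value of $g$ starts negative, never increases from one step to the next, and stays above $-C_0$ while the barrier is nonnegative. The extra shifts of all steps therefore total at most $C_0/T$. Since $\tau_0-n\delta-C_0/T>0$ for large $N$, the barrier never reaches $0$. Thus $\tau_{k+1}$ is admissible and satisfies \eqref{eq:inv}.

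It remains to bound the probability of stopping. Let $\Phi_k^*=\Phi_k(\tau_k)$ if $\tau_k$ was constructed, and $\Phi_k^*=0$ otherwise. The extra shift decreases $\Phi$, and the right side of \eqref{eq:loss} is nonnegative. So that right side bounds $\Phi^*_{k+1}$ even when the concentration estimate fails. Since $q+1$ is even, the conditional mean of $m_{q+1}$ is exactly $\frac1N\Tr G^{q+1}$. Combining \eqref{eq:gain} and \eqref{eq:loss} gives
\[
\E[\Phi^*_{k+1}\mid y_1,\dots,y_k]\leq\Phi^*_k+C_1 .
\]
The maximal inequality for the nonnegative supermartingale $\Phi_k^*+C_1(n-k)$ yields $\P(\max_k\Phi^*_k>N^2)=O(1/N)$. The concentration estimate fails at some step with probability at most $2nN^{-2}$. So $\tau_n>0$ is constructed with probability tending to one.
\end{proof}

\subsection{Concentration of quadratic forms}

We now verify \eqref{eq:weak} for the network, including the case where $\phi$ has jumps.

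\begin{lem}\label{l:conc}
Suppose that Assumptions \ref{a:scale}--\ref{a:edge} hold, and let $y'=y\mathbf 1_{\|y\|\leq d}$. There are $c>0$ and an event depending only on the weights, of probability tending to one, on which $\Pb(y\neq y')\leq d^{-10}$ and
\[
\Pb\big(|y'^\top My'-\Eb y'^\top My'|>N^{-c}\big)\leq d^{-10}\qquad\text{for all symmetric $M$ with }\|M\|\leq1.
\]
\end{lem}

\begin{proof}
Say that an event is \emph{overwhelming} if its complement has probability $O(d^{-p})$ for every $p$. Write $X\prec X'$ if $|X|\leq d^\epsilon X'$ is overwhelming for every $\epsilon>0$. Since all moments are finite, $\mathsf w\prec1$, and linear forms in the entries of $W_\ell$ or $a$ with an independent coefficient vector $u$ are $\prec\|u\|$.

Take $\psi$ nondecreasing. Let $\delta=d^{-c_1}$ with $c_1\leq1/4$ to be chosen, and let $[t]$ be $t$ clipped to $[-1/\delta,1/\delta]$. Define an auxiliary network, with the same weights and seed, by
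\[
\sigma^\circ(t)=\sigma([t]),\quad\chi^\circ(t)=[t],\quad\phi^\circ(t)=\frac1{2\delta}\int_{-\delta}^\delta\phi([t+s])\,\d s,\quad\psi^\circ(t)=\frac1{2\delta^4}\int_{-\delta^4}^{\delta^4}[\psi(t+s)]\,\d s .
\]
These functions have supremum and Lipschitz constant at most $\delta^{-C}$, with $C$ independent of $c_1$. We claim that
\begin{equation}\label{eq:close}
\|y\|\prec1,\qquad\|y-y^\circ\|\prec\delta^{1/4}.
\end{equation}

By monotonicity, $|[\psi(t)]-\psi^\circ(t)|\leq[\psi(t+\delta^4)]-[\psi(t-\delta^4)]$. The right side is at most $2/\delta$ and has integral at most $4\delta^3$. Thus $\E|\psi(\xi_1)-\psi^\circ(\xi_1)|^2\leq C\delta^2$. Also $|\psi^\circ(t)|\leq|\psi(t-1)|+|\psi(t+1)|$, so $\psi^\circ(\xi_1)$ has bounded moments. It follows that $\|x-x^\circ\|\prec\delta\sqrt d$.

By induction on $\ell$, all entries of $z_\ell,z^\circ_\ell,h_\ell,h_\ell^\circ$ are $\prec1$. So the clipping of the preactivations is inactive on an overwhelming event, and
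\[
\|z_\ell-z_\ell^\circ\|+\|h_\ell-h_\ell^\circ\|\prec\delta\sqrt d .
\]
The entries of $g_\ell$ are linear forms in $a$ with coefficient vectors of norm $\prec1$, so they are $\prec1$ too. This gives $\|y\|\prec1$.

For each $\epsilon>0$, the event $|\|h_{\ell-1}\|^2/d_{\ell-1}-\E Z_\ell^2|\leq\epsilon$ is overwhelming. This follows by induction: given the lower layers, the squared norm is a sum of i.i.d.\ terms with bounded moments, whose mean converges by the central limit theorem. On an overwhelming event for the layers below $\ell$, the Berry--Esseen theorem therefore bounds the conditional probability that $z_{\ell,i}$ lies in any given interval of length $4\sqrt\delta$ by $C\sqrt\delta$.

Let $o_i$ be the variation of $\phi$ on $[z_{\ell,i}-2\sqrt\delta,z_{\ell,i}+2\sqrt\delta]$. By Fubini's theorem and Assumption \ref{a:edge}, the conditional mean of $o_i\mathbf 1_{|z_{\ell,i}|\leq R}$ is at most $CR^C\sqrt\delta$. The $o_i$ are conditionally independent and $\prec1$, so $\sum_io_i^2\prec\sqrt\delta\,d$. The number of $i$ with $|z_{\ell,i}-z^\circ_{\ell,i}|>\sqrt\delta$ is $\prec\delta d$. For all other $i$ we have $|\phi(z_{\ell,i})-\phi^\circ(z^\circ_{\ell,i})|\leq o_i$. Hence
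\[
\|\phi(z_\ell)-\phi^\circ(z^\circ_\ell)\|\prec\delta^{1/4}\sqrt d .
\]
On an overwhelming event $g_\ell=[g_\ell]$, and then
\[
b_\ell-b^\circ_\ell=\big(\phi(z_\ell)-\phi^\circ(z_\ell^\circ)\big)\odot g_\ell+\phi^\circ(z_\ell^\circ)\odot\big([g_\ell]-[g^\circ_\ell]\big).
\]
Backward induction gives $\|b_\ell-b_\ell^\circ\|\prec\delta^{1/4}\sqrt d$, which proves \eqref{eq:close}.

By Markov's inequality, with probability tending to one the weights satisfy $\mathsf w\leq1/\delta$ and
\[
\Pb\big(\|y-y^\circ\|>\delta^{1/5}\text{ or }\|y\|>\delta^{-1/20}\big)\leq d^{-11}.
\]
For such weights, $\xi\mapsto y^{\circ\top}My^\circ$ has Lipschitz constant at most $\delta^{-C'}d^{-1/2}$, where $C'$ does not depend on $c_1$. Choose $c_1$ so that this is at most $d^{-1/4}$. By Gaussian concentration, $y'^\top My'$ is within $d^{-1/8}+3\delta^{3/20}$ of $\Eb y^{\circ\top}My^\circ$ with conditional probability at least $1-d^{-10}$. Since $|y'^\top My'|\leq d^2$, its own mean is within twice that distance of $\Eb y^{\circ\top}My^\circ$.
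\end{proof}

\begin{proof}[Proof of Theorem \ref{t:edge}]
We first show that the e.e.d.\ of $\Sigma=N\Eb[y'y'^\top]$ tends to $\mu$ in probability. For the $k$-th regular network, the e.e.d.\ of $\Sigma^k=N\Eb[y^ky^{k\top}]$ tends to $\mu^k$ by Proposition \ref{p:wick}. Apply the Hoffman--Wielandt inequality to the operators $u\mapsto\langle u,y'\rangle$ and $u\mapsto\langle u,y^k\rangle$ from $\R^N$ to $L^2(\Pb)$. It gives
\[
\frac1N\sum_j\Big(\sqrt{\lambda_j(\Sigma)}-\sqrt{\lambda_j(\Sigma^k)}\Big)^2\leq\Eb\|y'-y^k\|^2 .
\]
By Lemma \ref{l:conc} and Proposition \ref{p:wick}, the conditional variances of $\|y'\|^2$ and $\|y^k\|^2$ tend to $0$. So the right side is at most
\[
\epsilon^2+2\big(\Eb\|y'\|^2+\Eb\|y^k\|^2\big)\,\Pb(\|y'-y^k\|>\epsilon)+o_\P(1).
\]
The same concentration and Lemma \ref{l:approx} show that the two conditional means are tight as $d\to\infty$ and then $k\to\infty$. In this limit the last probability tends to $0$. Since $\mu^k\to\mu$, the claim follows.

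With probability tending to one, $y'(x_i)=y(x_i)$ for all $i$. Proposition \ref{p:barrier}, applied conditionally on the weights along subsequences, now gives
\[
\lambda_{\min}(\NTK)\geq\lambda_{\min}(K)\geq\lambda_*-o_\P(1).
\]
Let $\lambda_-$ be the left endpoint of the support of $\MP_\gamma(\mu)$. By Theorem \ref{t:bulk}, $\lambda_{\min}(\NTK)\leq\lambda_-+o_\P(1)$. For real $\lambda<\lambda_-$ we have $m(\lambda)>0$, and \eqref{eq:MP} extends to $z=\lambda$ by continuity. Taking $s=\gamma m(\lambda)$ in \eqref{eq:edge} gives $\lambda\leq\lambda_*$. Thus $\lambda_-\leq\lambda_*$, and all these quantities agree in the limit.
\end{proof}

\begin{rmk}\label{r:heavy}
Finite variance does not suffice for Theorem \ref{t:edge}. Take $L=1$, $\sigma=\tanh$, $\gamma<1$, weights uniform on $\{\pm1\}$, and symmetric data entries with $\P(x_{11}>t)\sim ct^{-3}$. Then $\lambda_*>0$ by Corollary \ref{c:threshold}. With probability tending to one, at least two samples have their first coordinate in $[d^{0.6},d]$. Consider the first two. By Hoeffding's inequality, their other coordinates contribute $O(\sqrt{\log d})$ to each preactivation, while the first contributes at least $d^{0.1}$ in absolute value. For both samples $\|y\|\to0$, and $h_1$ is exponentially close to the first column of $W_1$. Two rows of the full Jacobian thus nearly coincide, and $\lambda_{\min}(\NTK)\to0$.
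\end{rmk}

\appendix
\section{Non-Gaussian weights}\label{s:app}

We prove Proposition \ref{p:words} when the $W_\ell$ have bounded entries. We interpolate with Gaussian weights, as Golikov and Yang do for tensor programs \cite{GY}.

Fix $a$ and regard $\Psi=\frac1d\Tr(p_1\C\cdots p_k\C)$ as a function of the $W_\ell$. For an entry $e$ of one of these matrices, let $\partial_e$ be $\sqrt d$ times the derivative in that entry. We show that
\begin{equation}\label{eq:der}
|\Psi|\lesssim1,\qquad|\partial_e^j\Psi|\lesssim d^{-1/2},\qquad\sum_e|\partial_e^j\Psi|\lesssim d\qquad(1\leq j\leq4).
\end{equation}

Fix a seed. Call a vector $v$ depending on the weights \emph{tame} if, for $1\leq j\leq4$, all $e$ and all vectors $u$,
\[
\|\partial_e^jv\|\lesssim1,\qquad\sum_e\langle u,\partial_e^jv\rangle^2\lesssim d\|u\|^2 .
\]
Constant vectors are tame, and tameness is preserved by two operations.

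First, let $v$ be tame with bounded entries. If $e=(i,i')$ is an entry of $W_\ell$, and $\mathbf e_i$ is the $i$-th basis vector, then
\[
\partial_e^j(W_\ell v/\sqrt d)=W_\ell\,\partial_e^jv/\sqrt d+j\,(\partial_e^{j-1}v)_{i'}\,\mathbf e_i .
\]
For other $e$ the last term is absent. Its coefficient is $\lesssim1$, and $\sum_{i,i'}u_i^2\lesssim d\|u\|^2$. So $W_\ell v/\sqrt d$ is tame, and the same argument applies to $W_\ell^\top$.

Second, let $v,v'$ be tame and let $P\in C_b^\infty(\R^2)$ act entrywise. Each term of $\partial_e^jP(v,v')$ is a bounded vector independent of $e$, multiplied entrywise by derivatives of $v$ and $v'$. Terms with a single derivative factor satisfy both bounds directly. A term with several has the form $s_e\odot t_e$, with $\|s_e\|,\|t_e\|\lesssim1$ and $\sum_et_{e,i}^2\lesssim d$ for each $i$. Then
\[
\sum_e\langle u,s_e\odot t_e\rangle^2\lesssim\sum_iu_i^2\sum_et_{e,i}^2\lesssim d\|u\|^2 .
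\]
So $P(v,v')$ is tame. It follows that all signals $z_\ell,h_\ell,g_\ell,b_\ell$ are tame.

By \eqref{eq:cov}, $\Psi$ is an average over seeds of finitely many terms $\frac1d\Tr(M_1\cdots M_m)$. Each factor is a normalized weight matrix, its transpose, or the diagonal matrix of a bounded tame vector. Apply $\partial_e^j$ and the Leibniz rule. If two factors are differentiated, the term is $\lesssim1/d$, since each of them has Frobenius norm $\lesssim1$. The same bound holds if a weight matrix is differentiated, since its derivative has rank one. Every other term is $\frac1d\langle u,\partial_e^jv\rangle$, where $v$ is tame and $u$ is independent of $e$ with $\|u\|\lesssim\sqrt d$. Such a term is $\lesssim d^{-1/2}$. By Cauchy--Schwarz, the sum of its absolute values over the $N$ entries is $\lesssim\frac1d\sqrt N\sqrt{d\cdot d}\lesssim d$. This proves \eqref{eq:der}, and by the Leibniz rule $\Psi^2$ satisfies \eqref{eq:der} as well.

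Let $W_\ell(s)=\sqrt s\,W_\ell+\sqrt{1-s}\,W_\ell^{\mathrm G}$, with independent standard Gaussian matrices $W_\ell^{\mathrm G}$, and let $\Theta\in\{\Psi,\Psi^2\}$. For a bounded, centered variable $w$ of variance $1$, Taylor's formula gives
\[
\E[wP(w)]=\E P'(w)+\tfrac12\E[w^3]\,\E P''(w)+O(\sup|P'''|),
\]
where the supremum is over a bounded interval. Combining this with Gaussian integration by parts, the second derivatives cancel and
\[
\Big|\frac{\d}{\d s}\E\,\Theta(W(s))\Big|\leq Cd^{-3/2}\,\E\sum_e|\partial_e^3\Theta|+Cd^{-2}\sum_e\E\sup|\partial_e^4\Theta|=O(d^{-1/2}).
\]
Here the supremum moves the entry $e$ by a bounded amount, and we used that $\mathsf w$ has bounded moments uniformly in $s$. For Gaussian weights, $\Psi$ converges to a constant in probability, and hence in $L^2$. The first two moments of $\Psi$ have the same limits for the original weights, so $\Psi$ converges to the same constant. \qed

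\begin{thebibliography}{FMPW26}\small

\bibitem[AB25]{AB} S.~Abou Assaly and L.~Benigni, \emph{Eigenvalue distribution of the Hadamard product of sample covariance matrices in a quadratic regime}, arXiv:2502.12374.

\bibitem[AW15]{AW} R.~Adamczak and P.~Wolff, \emph{Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order}, Probab. Theory Related Fields 162 (2015).

\bibitem[AP20]{AP} B.~Adlam and J.~Pennington, \emph{The neural tangent kernel in high dimensions: triple descent and a multi-scale theory of generalization}, ICML 2020.

\bibitem[BS10]{BS} Z.~Bai and J.~W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.

\bibitem[BZ08]{BaiZhou} Z.~Bai and W.~Zhou, \emph{Large sample covariance matrices without independence structures in columns}, Statist. Sinica 18 (2008).

\bibitem[BSS12]{BSS} J.~Batson, D.~Spielman and N.~Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012).

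\bibitem[BM11]{BM} M.~Bayati and A.~Montanari, \emph{The dynamics of message passing on dense graphs, with applications to compressed sensing}, IEEE Trans. Inform. Theory 57 (2011).

\bibitem[BG09]{BG} F.~Benaych-Georges, \emph{Rectangular random matrices, related convolution}, Probab. Theory Related Fields 144 (2009).

\bibitem[BP25]{BP} L.~Benigni and E.~Paquette, \emph{Eigenvalue distribution of the Neural Tangent Kernel in the quadratic scaling}, arXiv:2508.20036.

\bibitem[BZ26]{BZ} L.~Benigni and Z.~Zaklani, \emph{Hadamard product of independent random sample covariance matrices with correlation structure}, arXiv:2601.08041.

\bibitem[Bol14]{Bol} E.~Bolthausen, \emph{An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model}, Comm. Math. Phys. 325 (2014).

\bibitem[BAM22]{BAM} S.~Bombari, M.~H. Amani and M.~Mondelli, \emph{Memorization and optimization in deep neural networks with minimum over-parameterization}, NeurIPS 2022.

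\bibitem[CT18]{CT} D.~Chafa\"i and K.~Tikhomirov, \emph{On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence}, Probab. Theory Related Fields 170 (2018).

\bibitem[CM26]{CM} F.~Cheng and D.~Mikulincer, \emph{Marchenko--Pastur law for tensor powers of exchangeable unconditional vectors}, arXiv:2607.21759.

\bibitem[FMPW26]{FMPW} Z.~Fan, R.~Ma, E.~Paquette and Z.~Wang, \emph{Anisotropic local law for non-separable sample covariance matrices}, arXiv:2602.17960.

\bibitem[FW20]{FW} Z.~Fan and Z.~Wang, \emph{Spectra of the conjugate kernel and neural tangent kernel for linear-width neural networks}, NeurIPS 2020.

\bibitem[GY22]{GY} E.~Golikov and G.~Yang, \emph{Non-Gaussian tensor programs}, NeurIPS 2022.

\bibitem[JGH18]{JGH} A.~Jacot, F.~Gabriel and C.~Hongler, \emph{Neural tangent kernel: convergence and generalization in neural networks}, NeurIPS 2018.

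\bibitem[MM26]{MM} R.~Ma and T.~Misiakiewicz, \emph{The anisotropic local law for sample covariance matrices under quadratic-form concentration}, arXiv:2609.09440.

\bibitem[MS22]{MS} A.~Montanari and B.~Saeed, \emph{Universality of empirical risk minimization}, arXiv:2202.08832.

\bibitem[MZ22]{MZ} A.~Montanari and Y.~Zhong, \emph{The interpolation phase transition in neural networks: memorization and generalization under lazy training}, Ann. Statist. 50 (2022).

\bibitem[NMM21]{NMM} Q.~Nguyen, M.~Mondelli and G.~Mont\'ufar, \emph{Tight bounds on the smallest eigenvalue of the neural tangent kernel for deep ReLU networks}, ICML 2021.

\bibitem[PW18]{PW} J.~Pennington and P.~Worah, \emph{The spectrum of the Fisher information matrix of a single-hidden-layer neural network}, NeurIPS 2018.

\bibitem[SB95]{SB} J.~W. Silverstein and Z.~Bai, \emph{On the empirical distribution of eigenvalues of a class of large dimensional random matrices}, J. Multivariate Anal. 54 (1995).

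\bibitem[SV13]{SV} N.~Srivastava and R.~Vershynin, \emph{Covariance estimation for distributions with $2+\epsilon$ moments}, Ann. Probab. 41 (2013).

\bibitem[Voi91]{Voi} D.~Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. 104 (1991).

\bibitem[Yan19]{Y1} G.~Yang, \emph{Scaling limits of wide neural networks with weight sharing}, arXiv:1902.04760.

\bibitem[Yan20]{Y3} G.~Yang, \emph{Tensor programs III: neural matrix laws}, arXiv:2009.10685.

\bibitem[Yas21]{Yas} P.~Yaskov, \emph{Marchenko--Pastur law for a random tensor model}, arXiv:2111.04296.

\end{thebibliography}
\end{document}
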